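\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\begin{document}

\title{On the existence of non-regular $g$-measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Gallo and Paccaut that a $g$-function has a stationary $g$-measure when its discontinuities have negative topological pressure. The proof also shows that their positivity hypothesis can be deleted.
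\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A $g$-function on a finite alphabet prescribes the law of the next symbol given the whole past, and a $g$-measure is a stationary law that obeys this prescription. Such a law exists when $g$ is continuous \citep{Keane}, but it may fail to exist when $g$ is discontinuous at a single past \citep{CCPP}. \citet[Theorem~1]{GP} proved existence under two hypotheses: a lower bound {\bf (H1)} on $g$ near its discontinuity set $\D$, and the negativity {\bf (H2)} of the topological pressure $P_g(\D)$. The purpose of this note is to prove their theorem in a few lines, using {\bf (H2)} only.

\vspace{0.3cm}

The task is to find a probability measure fixed by the dual $L^*$ of the transfer operator $L$. The obstacle is that $L$ sends continuous functions to functions that may be discontinuous on $T\D$, the image of $\D$ under the shift. The original proof, in the line of \citet{BPS}, applies the Schauder--Tychonoff theorem in the dual of the space of bounded functions. It then compares the resulting functional with a measure, shows that this measure charges neither $\D$ nor $T\D$, and ends with an approximation argument.

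The closest later work is that of \citet{FGP}. They start from a limit of Ces\`aro averages and prove that it is a $g$-measure if it does not charge the set of discontinuous \emph{pasts} (their Theorem~1). In the present notation this set is $T\D$. They deduce that $P_g(T\D)<0$ suffices, with no positivity assumption (their Corollary~2). Reaching the theorem of \citet{GP} in this way takes three steps: the general criterion, the pressure estimate, and the inequality $P_g(T\D)\le P_g(\D)$. The last one is Lemma~1 of \citet{GP}. It relies on {\bf (H1)} and is false in general (Example~\ref{ex} below).

\vspace{0.3cm}

Our proof never considers $T\D$, and it passes to the limit only against continuous functions. The point is to ask for the \emph{inequality} $L^*\mu\ge\mu$. For this, the contribution of a neighbourhood of $\D$ to $L^*\mu$ need not be estimated: it is non-negative and can be dropped. Both measures have mass one, so the inequality is an equality.

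The ingredients are not new. The averaging goes back to \citet{KB}, and our candidate measure is the one-sided version of that of \citet{FGP}. The bound \eqref{eq:pressure} and the use of test functions vanishing near $\D$ come from \citet{GP}. Turning an inequality into invariance by comparing total masses is a classical device for Markov chains \citep[Chapters 10 and 12]{MT}. For Ces\`aro limits of general kernels with a discontinuity set, see \citet{Lasserre} and \citet{Attali}. What we add is the observation that this device replaces all the work on $T\D$, and {\bf (H1)} with it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations, definitions and main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $A$ be a finite set and let $X=A^{-\NN}$ be the compact metrizable space of sequences $x=\ldots x_{-1}x_0$, with its Borel $\sigma$-algebra $\F$. We write $xw$ for the sequence obtained by appending a finite word $w$ to the right of $x$. The shift $T$ erases the last letter, so that $T(xa)=x$ for $a\in A$. The sets $[w]=\{xw:x\in X\}$, $w\in A^n$, are the $n$-cylinders. They are open and closed, and they form a partition $\C_n$ of $X$. We abbreviate $\int f\,d\mu$ to $\mu(f)$.

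\begin{Def}
A \emph{$g$-function} is a Borel map $g:X\to[0,1]$ with $\sum_{a\in A}g(xa)=1$ for every $x\in X$. A \emph{$g$-measure} is a $T$-invariant probability measure $\mu$ on $X$ such that, for every $a\in A$,
\[
\EE_\mu(\1_{[a]}\mid T^{-1}\F)(x)=g(T(x)a)\qquad\text{for $\mu$-almost every }x.
\]
\end{Def}

Put $g_n=\prod_{i=0}^{n-1}g\circ T^i$. With the convention $\log0=-\infty$, the \emph{topological pressure} of a set $S\subset X$ is
\[
P_g(S)=\limsup_{n\to\infty}\frac1n\log s_n(S),
\qquad\text{where}\qquad
s_n(S)=\sum_{B\in\C_n,\ B\cap S\ne\emptyset}\ \sup_Bg_n .
\]
Let $\D\subset X$ be the set of points at which $g$ is discontinuous, let $U_n$ be the union of the $n$-cylinders that meet $\D$, and write $s_n=s_n(\D)$. With $\E_N=T^{-1}TU_{N+1}$, the hypotheses of \citet{GP} read
\[
{\bf (H1)}\quad \inf_{\E_N}g>0\ \text{ for some }N\in\NN,
\qquad\qquad
{\bf (H2)}\quad P_g(\D)<0 .
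\]

\begin{Theo}\label{main}
Let $g$ be a $g$-function satisfying {\bf (H2)}. Then a $g$-measure exists, and every $g$-measure gives full mass to $X\setminus\D$.
\end{Theo}

\begin{Rem}
\citet{GP} phrase the second conclusion by saying that the support of the measure lies in $X\setminus\D$. This means $\mu(\D)=0$, as in their Lemma~3, and cannot refer to the topological support. Indeed, take $A=\{0,1\}$, with $g(x1)=1/3$ if $x$ is the all-zero sequence and $g(x1)=1/2$ otherwise. Then $\D$ has two points and both hypotheses hold, yet a $g$-measure gives mass at least $3^{-n}$ to every $n$-cylinder.
\end{Rem}

\begin{Rem}
Since $g_{n+1}(xa)\le g_n(x)$, we have $s_{n+1}(\D)\le|A|\,s_n(T\D)$, and so $P_g(\D)\le P_g(T\D)$. Thus Theorem~\ref{main} also contains the pressure criterion of \citet{FGP}. The following example satisfies {\bf (H2)}, but neither {\bf (H1)} nor $P_g(T\D)<0$.
\end{Rem}

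\begin{Ex}\label{ex}
Let $A=\{0,1,2\}$, and denote constant sequences by $0^\infty$ and $1^\infty$. Let $\ell(x)\in\NN\cup\{\infty\}$ be the number of consecutive zeros at the right end of $x$. The function $r=2^{-1-\ell}$ is continuous and vanishes only at $0^\infty$. With $S=\{1^\infty0^k:k\ge0\}$, set
\[
g(x0)=1-r(x),\qquad g(x1)=r(x)\1_S(x),\qquad g(x2)=r(x)\1_{X\setminus S}(x).
\]
The set $S$ has empty interior and its closure is $S\cup\{0^\infty\}$. Hence $\D=\{xa:x\in S,\ a\in\{1,2\}\}$ and $T\D=S$. The $n$-cylinders meeting $\D$ are the $2n$ sets $[1^{n-1-k}0^ka]$ with $0\le k<n$ and $a\in\{1,2\}$. On each of them $g_n\le2^{-(n-1-k)}2^{-1-k}=2^{-n}$, so $P_g(\D)\le-\log2$. On the other hand, $[0^n]$ meets $S$ and $g_n(0^\infty)=1$, so $P_g(T\D)\ge0$. Finally {\bf (H1)} fails, because $g$ vanishes at $0^\infty1$, which belongs to every $\E_N$.
\end{Ex}

The earlier proofs need to know in advance that $T\D$ is a null set. Here this comes afterwards, again without {\bf (H1)}.

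\begin{Cor}\label{cor}
Under {\bf (H2)}, every $g$-measure gives mass zero to $T\D$.
\end{Cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For bounded Borel $f$, put
\[
Lf(x)=\sum_{a\in A}g(xa)f(xa),\qquad\text{so that}\qquad L^nf(x)=\sum_{w\in A^n}g_n(xw)f(xw).
\]
The operator $L$ is positive and $L\1=\1$. Hence, if $\mu$ is a probability measure, so is $L^*\mu:E\mapsto\mu(L\1_E)$. We recall the usual reformulation of the definition, with its proof.

\begin{Prop}[\citealp{Ledrappier}]\label{led}
A probability measure $\mu$ is a $g$-measure if and only if $L^*\mu=\mu$.
\end{Prop}

\begin{proof}
Every bounded Borel function is a finite sum of functions $\1_{[a]}\cdot(h\circ T)$ with $h$ bounded and Borel. So $L^*\mu=\mu$ means that
\[
\int_{[a]}h\circ T\,d\mu=\int g(xa)h(x)\,\mu(dx)\qquad\text{for all $a$ and $h$}.
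\]
Summed over $a$, these identities give $T$-invariance. For $T$-invariant $\mu$, the right-hand side equals $\int g(T(x)a)\,h(Tx)\,\mu(dx)$, and the identities are then the definition of the required conditional expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By {\bf (H2)}, $s_n\to0$. The formula for $L^n$ gives $L^n\1_{U_n}\le s_n$, and therefore
\begin{equation}\label{eq:pressure}
L^j\1_{U_n}\le s_n\qquad\text{for all }j\ge n.
\end{equation}
In particular, any $g$-measure $\nu$ satisfies $\nu(\D)\le\nu(U_n)=\nu(L^n\1_{U_n})\le s_n\to0$.

For existence, fix $z\in X$ and define probability measures $\mu_k$ by
\[
\mu_k(f)=\frac1k\sum_{j=0}^{k-1}L^jf(z).
\]
As $X$ is compact, a subsequence converges weakly to a probability measure $\mu$. Since $\1_{U_n}$ is continuous, \eqref{eq:pressure} gives $\mu(U_n)\le s_n$. Since $|\mu_k(Lf)-\mu_k(f)|\le2\|f\|_\infty/k$, we have $\mu(Lf)=\mu(f)$ whenever $f$ and $Lf$ are both continuous.

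Let $B$ be a cylinder and take $f=\1_{B\setminus U_n}$. This function is continuous and vanishes on the open set $U_n\supset\D$. So $gf$ is continuous, and hence so is $Lf$. Consequently
\[
L^*\mu(B)\ \ge\ \mu(Lf)\ =\ \mu(f)\ \ge\ \mu(B)-s_n .
\]
Letting $n\to\infty$, we get $L^*\mu(B)\ge\mu(B)$. For each $m$, both sides add up to $1$ as $B$ runs over $\C_m$, so equality holds for every cylinder. Thus $L^*\mu=\mu$, and $\mu$ is a $g$-measure.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Corollary \ref{cor}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The set $\D$ is Borel, like any discontinuity set, and so is $T\D=\bigcup_{a}\{x:xa\in\D\}$. Suppose that $L\1_\D(x)=0$, and let $I=\{a\in A:xa\in\D\}$. Then $g(xa)=0$ for $a\in I$. As $y\to x$, continuity at the points $xa$ with $a\notin I$ gives
\[
\sum_{a\in I}g(ya)=1-\sum_{a\notin I}g(ya)\longrightarrow1-\sum_{a\notin I}g(xa)=0 .
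\]
The terms on the left are non-negative, so $g$ is continuous at $xa$ for every $a\in I$. This forces $I=\emptyset$, that is, $x\notin T\D$. Hence $L\1_\D>0$ on $T\D$. A $g$-measure $\nu$ satisfies $\nu(L\1_\D)=\nu(\D)=0$ by Theorem~\ref{main}, so $\nu(T\D)=0$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Questions and perspectives}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The proof uses {\bf (H2)} only through $\inf_ns_n=0$, so no exponential rate is needed. It also shows that every $g$-measure vanishes on $\bigcap_nU_n$, the closure of $\D$. This marks the limit of the pressure condition: if $\D$ is dense, then $s_n\ge1$ for all $n$. The general criterion of \citet{FGP} can still apply in that case, for instance when $\D$ is countable and $\inf g>0$ (their Corollary~1).

We have not discussed uniqueness, which requires further assumptions even for Markov chains. It would also be interesting to know which conditions on $g$ can replace compactness in the argument above when the alphabet is countably infinite.

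\end{document}
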